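\documentclass[11pt, onecolumn]{article}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\set}{\mathcal}
\newcommand{\m}{\mathbf}
\newcommand{\T}{{\rm T}}
\newcommand{\F}{{\rm F}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPhi}{\bm{\Phi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal Restricted Isometry Property of Low-Dimensional Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many dimensions are needed to preserve, within a factor $1\pm\eps$, the projection Frobenius norm distances among $L$ subspaces of $\R^N$ of dimension at most $d$? Earlier bounds for random projections are of order $(d+\ln L)/\eps^2$. We prove that every random matrix with the Johnson--Lindenstrauss property succeeds with $O(d/\eps+\eps^{-2}\ln L)$ rows. For Gaussian matrices the leading coefficient of $d/\eps$ is $1$, which no embedding can improve. Moreover, the distortion responsible for this term follows an explicit law. After it is corrected, $d+O(\eps^{-2}\ln L)$ Gaussian rows suffice to recover all the distances. Finally, when the embedding may depend on the subspaces, we show that the optimal dimension is of order $\min\{N,\,dL,\,d/\eps+\eps^{-2}\ln(1+\eps^2L)\}$, and that a linear map attains it.
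\end{abstract}

\section{Introduction}

The subject of this paper is the dimension required by the Restricted Isometry Property (RIP) for subspaces. We determine its order, and find that a projection can preserve the distances between subspaces with far fewer rows than it needs to preserve the lengths of the vectors inside them.

\subsection{Motivation}

Many data sets lie near a union of low-dimensional subspaces, and the difficulty of clustering them is governed by the distances between these subspaces \cite{SC}. Such data are often compressed by a random matrix before they are processed \cite{HTB}. One then needs to know how far the compression can go.

Following \cite{LG}, Li, Liu, and Gu \cite{LLG} proved that a Gaussian matrix with $n>c_1(\eps)\max\{d,\ln L\}$ rows preserves the distances among $L$ subspaces of dimension at most $d$, with relative error $\eps$. The function $c_1$ was left unspecified. Xu, Li, and Gu \cite{XLG} and Jiao, Li, and Gu \cite{JLG} obtained $c_1(\eps)=O(\eps^{-2})$ for a large class of random matrices. To our knowledge this is the best bound available. The case of lines explains the term $\eps^{-2}\ln L$. The term $\eps^{-2}d$, which is the larger one unless $L$ is exponential in $d$, turns out to be unnecessary.

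\subsection{Main Results}

Throughout, $N,L\ge2$, $1\le d\le N$, and $\X_1,\ldots,\X_L\subset\R^N$ are nonzero subspaces of dimension at most $d$. The letters $C,c$ denote positive universal constants.

\begin{defi}[Distance and RIP]
If $\m P_1,\m P_2$ are the orthogonal projections onto $\X_1,\X_2$, the projection Frobenius norm distance is $D(\X_1,\X_2):=\|\m P_1-\m P_2\|_\F/\sqrt2$. Subspaces $\Y_1,\ldots,\Y_L\subset\R^n$ form an \emph{$\eps$-embedding} of $\X_1,\ldots,\X_L$ if $\dim\Y_i=\dim\X_i$ and
$$
(1-\eps)D^2(\X_i,\X_j)\le D^2(\Y_i,\Y_j)\le(1+\eps)D^2(\X_i,\X_j)
$$
for all $i,j$. A matrix $\bPhi\in\R^{n\times N}$ has the \emph{$\eps$-RIP} for the family if the images $\Y_i=\bPhi\X_i$ form an $\eps$-embedding.
\end{defi}

Random projection shrinks distances in a systematic way. The next quantity undoes this effect, and it is computed from the projected subspaces alone.

\begin{defi}[Corrected distance]\label{def-corr}
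Let $\Y_1,\Y_2\subset\R^n$ have dimensions $d_1\le d_2<n$, and put $\rho:=D^2(\Y_1,\Y_2)-(d_2-d_1)/2$. Define
$$
\hat\rho:=\frac{(n-d_1)\rho}{n-d_2-\rho},\qquad \hat D^2(\Y_1,\Y_2):=\hat\rho+\frac{d_2-d_1}2,
$$
with $\hat\rho=\infty$ if the denominator vanishes. For $d_1=d_2=d$ this reads $\hat D^{-2}=D^{-2}-(n-d)^{-1}$.
\end{defi}

Our first result improves the main theorem of \cite{LLG} in its original setting.

\begin{thm}\label{thm-gauss}
Let $\bPhi\in\R^{n\times N}$ have independent $\mathcal N(0,1/n)$ entries, let $\Y_i=\bPhi\X_i$, and let $0<\eps<1/2$, $0<\delta<1$.
\begin{enumerate}
\item[(a)] If $n\ge d+C\eps^{-2}\ln(L/\delta)$, then with probability at least $1-\delta$, for all $i,j$,
\begin{align}
(1-\eps)D^2(\X_i,\X_j)&\le \hat D^2(\Y_i,\Y_j)\le(1+\eps)D^2(\X_i,\X_j),\label{eq-main1}\\
\Big(1-\frac dn\Big)(1-\eps)D^2(\X_i,\X_j)&\le D^2(\Y_i,\Y_j)\le(1+\eps)D^2(\X_i,\X_j).\label{eq-main2}
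\end{align}
\item[(b)] The matrix $\bPhi$ has the $\eps$-RIP with probability at least $1-\delta$ if
$$
n\ge\bigg(\sqrt{\frac d\eps}+\frac{C\sqrt{\ln(L/\delta)}}{\eps}\bigg)^2.
$$
\end{enumerate}
\end{thm}

Up to a constant factor, part (b) extends to all matrices with the Johnson--Lindenstrauss (JL) property, the class considered in \cite{XLG,JLG}.

\begin{thm}\label{thm-jl}
Suppose that a random matrix $\bPhi\in\R^{n\times N}$ satisfies, for some $c_0>0$,
\begin{equation}\label{eq-jl}
\PP\big(\big|\|\bPhi\m x\|^2-1\big|>t\big)\le2\e^{-c_0t^2n}\quad\text{for all unit vectors $\m x$ and } 0<t<1/2.
\end{equation}
Let $0<\eps<1/2$ and $0<\delta<1$. Then $\bPhi$ has the $\eps$-RIP with probability at least $1-\delta$ if
$$
n\ge\frac C{c_0}\Big(\frac d\eps+\frac{\ln(L/\delta)}{\eps^2}\Big).
$$
\end{thm}

The third result gives the optimal dimension among all embeddings, with no assumption on the relative sizes of $d$, $L$, and $1/\eps$.

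\begin{thm}\label{thm-opt}
Let $0<\eps<1/4$ and
$$
n_*:=\min\Big\{N,\ dL,\ \frac d\eps+\frac{\ln(1+\eps^2L)}{\eps^2}\Big\}.
$$
\begin{enumerate}
\item[(a)] For every family $\X_1,\ldots,\X_L$, some matrix with at most $Cn_*$ rows has the $\eps$-RIP.
\item[(b)] For some family, every $\eps$-embedding into $\R^n$, whether or not it is induced by a linear map, has $n\ge cn_*$.
\item[(c)] Every $\eps$-embedding of $L$ mutually orthogonal $d$-dimensional subspaces into $\R^n$ has $n\ge d/(\eps+1/L)$.
\end{enumerate}
\end{thm}

\subsection{Our Contribution}

Two arguments underlie these results. The first realizes a Gaussian projection as a limit of projections that remove one random direction at a time. Along this process the logarithm of $\hat\rho$ is nearly a martingale, and the size of its increments is controlled by the codimension alone. The second is a deterministic expansion of the projected distance. The worst distortion of a vector in $\X_i+\X_j$ enters it only through its square, while the linear term is a single number for each pair.

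\subsubsection{Comparison with Earlier RIP for Subspaces}

Table \ref{tab} lists the bounds. For $d\ge\ln L$, Theorem \ref{thm-jl} saves a factor of order $\min\{1/\eps,d/\ln L\}$ over \cite{XLG,JLG}, and the corrected distance saves a factor of order $\min\{1/\eps^2,d/\ln L\}$. By Theorem \ref{thm-opt}(b), the order $d/\eps+\eps^{-2}\ln L$ is optimal whenever it is below $N$ and $L\ge\eps^{-3}$.

If $\eps,\delta$ are fixed, $N\ge dL$, and $L\to\infty$ with $\ln L=o(d)$, then Theorem \ref{thm-gauss}(b) and Theorem \ref{thm-opt}(c) both give $(1+o(1))d/\eps$. In this regime a Gaussian matrix is optimal in the worst case, including the leading constant.

\begin{table}[t]
\renewcommand{\arraystretch}{1.4}
\caption{Sufficient dimensions, for fixed $\delta$ and $c_0$}\label{tab}
\centering
\begin{tabular}{llll}
\toprule
& matrix & distance & dimension $n$\\
\midrule
\cite{LLG} & Gaussian & $D$ & $c_1(\eps)\max\{d,\ln L\}$\\
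\cite{XLG,JLG} & JL property & $D$ & $C(d+\ln L)/\eps^2$\\
Theorem \ref{thm-jl} & JL property & $D$ & $C(d/\eps+\eps^{-2}\ln L)$\\
Theorem \ref{thm-gauss}(b) & Gaussian & $D$ & $(\sqrt{d/\eps}+C\sqrt{\ln L}/\eps)^2$\\
Theorem \ref{thm-gauss}(a) & Gaussian & $\hat D$ & $d+C\eps^{-2}\ln L$\\
Theorem \ref{thm-opt} & data dependent & $D$ & $Cn_*$, and $cn_*$ is necessary\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Comparison with JL Lemma and RIP for Signals in Subspaces}

The JL Lemma \cite{JL} embeds $L$ points in dimension $O(\eps^{-2}\ln L)$. The optimal order for points is $\min\{N,L-1,\eps^{-2}\ln(2+\eps^2L)\}$. The lower bound is due to Larsen and Nelson \cite{LN} and Alon and Klartag \cite{AK}, and the upper bound was recently proved by Jain \cite{Jain}. Theorem \ref{thm-opt} is the counterpart for subspaces. Its proof uses their lower bound and Jain's rank reduction scheme.

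A data-independent matrix that preserves the lengths of all signals in a $d$-dimensional subspace within $1\pm\eps$ needs $\Omega(d/\eps^2)$ rows when $N$ is large \cite{NN}. The proof in \cite{XLG} passes through this property, so that route cannot give our bounds.

\subsection{Organization}

Section \ref{sec-rip} states three core propositions and deduces the main theorems from them. Section \ref{sec-conc} collects Gaussian estimates. The deterministic expansion is proved in Section \ref{sec-exp}, and the concentration of the corrected distance in Section \ref{sec-two}. Section \ref{sec-rel} discusses related works and Section \ref{sec-end} concludes. The remaining proofs are in the Appendix.

\subsection{Notations}

Bold letters stand for vectors and matrices. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\F$ for the Frobenius norm, and $\langle\m A,\m B\rangle=\tr(\m A^\T\m B)$. A standard Gaussian vector has mean zero and identity covariance. The values of $C$ and $c$ may change from line to line.

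\section{RIP of Linear Projections for Subspaces}\label{sec-rip}

\subsection{Preliminary}

Let $\X_1,\X_2\subset\R^r$ have dimensions $d_1\le d_2$ and orthogonal projections $\m P_1,\m P_2$, and put $\m Q_i:=\m I-\m P_i$. Their squared affinity \cite{SC} is $\tr(\m P_1\m P_2)$. We work with
\begin{equation}\label{eq-rho}
\rho:=\tr(\m P_1\m Q_2)=d_1-\tr(\m P_1\m P_2),\qquad \beta:=\tr(\m Q_1\m Q_2)=r-d_2-\rho .
\end{equation}
Both are nonnegative, $\rho\le d_1$, and $\rho=0$ exactly when $\X_1\subset\X_2$. Expanding the Frobenius norm gives
\begin{equation}\label{eq-Drho}
D^2(\X_1,\X_2)=\rho+\frac{d_2-d_1}2,
\end{equation}
in agreement with Definition \ref{def-corr}. Hence a map that preserves dimensions, and preserves $\rho$ within $1\pm\eps$, also preserves $D^2$ within $1\pm\eps$. Subscripts $\X$ and $\Y$ indicate values before and after projection.

By the singular value decomposition, $\X_1$ has an orthonormal basis $\m u_1,\ldots,\m u_{d_1}$ such that the vectors $\m Q_2\m u_k$ are mutually orthogonal. Write $\m Q_2\m u_k=\sigma_k\m v_k$, where $\sigma_k\ge0$ and $\m v_k$ is a unit vector in $\X_1+\X_2$. If $\sigma_k=0$, take $\m v_k=\m u_k$. The $\sigma_k$ are the sines of the principal angles, and $\sum_k\sigma_k^2=\rho$. Define
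\begin{equation}\label{eq-W}
\m W:=\sum_{k=1}^{d_1}\sigma_k^2\big(\m v_k\m v_k^\T-\m u_k\m u_k^\T\big),\qquad\text{so that}\quad\|\m W\|_\F\le2\rho .
\end{equation}

We use two standard facts about nets \cite[Chapter 4]{Ver}. First, any subset of the unit ball of a $k$-dimensional normed space contains a $t$-net of at most $(1+2/t)^k$ points. Second, if $\set M$ is a $1/4$-net of the unit sphere of a subspace $\set S$ and $\m E$ is symmetric, then
\begin{equation}\label{eq-net}
\max_{\m x\in\set S,\ \|\m x\|=1}|\m x^\T\m E\m x|\le2\max_{\m x\in\set M}|\m x^\T\m E\m x| .
\end{equation}
For $\set S=\X_i+\X_j$ we may take $|\set M|\le9^{2d}\le\e^{5d}$.

\subsection{Theoretical Results}

We begin with the deterministic expansion.

\begin{lem}\label{lem-exp}
Let $\bPhi$ be any matrix, $\m E:=\bPhi^\T\bPhi-\m I$, and $\Y_i=\bPhi\X_i$. Let $\eta$ be the maximum of $|\m x^\T\m E\m x|$ over unit vectors $\m x\in\X_1+\X_2$. If $\eta\le1/2$, then $\dim\Y_i=d_i$ for $i=1,2$, and
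$$
\big|\rho_\Y-\rho_\X-\langle\m E,\m W\rangle\big|\le8\eta^2\rho_\X .
$$
\end{lem}

For a Gaussian matrix we can describe the projected distance even when $n$ is close to $d_2$, where $\eta$ is not small.

\begin{thm}\label{thm-two}
Let $\X_1,\X_2\subset\R^N$ have dimensions $d_1\le d_2<n$, let $\bPhi$ be as in Theorem \ref{thm-gauss}, and let $0<\eps<1/2$. With probability at least $1-C\e^{-c\eps^2(n-d_2)}$,
\begin{equation}\label{eq-two}
|\hat\rho_\Y-\rho_\X|\le\eps\rho_\X .
\end{equation}
\end{thm}

\begin{cor}\label{cor-two}
Put $f(x):=(n-d_2)x/(n-d_1+x)$. Whenever \eqref{eq-two} holds, $|\rho_\Y-f(\rho_\X)|\le\eps f(\rho_\X)$.
\end{cor}
\begin{proof}
Definition \ref{def-corr} gives $\rho_\Y=f(\hat\rho_\Y)$. Since $f$ is increasing and $f(x)/x$ is decreasing,
$$
(1-\eps)f(\rho_\X)\le f((1-\eps)\rho_\X)\le\rho_\Y\le f((1+\eps)\rho_\X)\le(1+\eps)f(\rho_\X).
$$
This is the assertion.
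\end{proof}

The last proposition is a variant of \cite[Proposition 3.1]{Jain}. We need each constraint to have its own tolerance, and we need to allow tolerance zero.

\begin{lem}\label{lem-color}
Let $\alpha=10^{-4}$. There is a universal $r_0$ such that the following holds for $r\ge r_0$. Let $\m A_l$ be finitely many symmetric $r\times r$ matrices with $\|\m A_l\|_\F\le1$, and let $\tau_l\ge0$ satisfy $\sum_l\e^{-\tau_l^2/4}\le\alpha r^2$. Then there is a symmetric $\m H$ with
$$
\|\m H\|\le1,\qquad\rank(\m I+\m H)\le(1-\alpha/2)r,\qquad|\langle\m H,\m A_l\rangle|\le4\tau_l/\sqrt r\quad\text{for all }l .
$$
\end{lem}

Lemma \ref{lem-exp}, Theorem \ref{thm-two}, and Lemma \ref{lem-color} are proved in Section \ref{sec-exp}, Section \ref{sec-two}, and Appendix \ref{app-color}, respectively.

\subsection{Proof of Theorem \ref{thm-gauss}}

By Theorem \ref{thm-two}, the probability that \eqref{eq-two} fails for some pair is at most $CL^2\e^{-c\eps^2(n-d)}$. Since $\ln(L/\delta)\ge\ln2$, this is at most $\delta$ when $n-d\ge C_0\eps^{-2}\ln(L/\delta)$, for a large universal $C_0$. Then \eqref{eq-main1} follows from \eqref{eq-Drho}. Since $0\le\rho_\X\le d_1\le d_2$, we have $(1-d_2/n)\rho_\X\le f(\rho_\X)\le\rho_\X$. Thus Corollary \ref{cor-two} and \eqref{eq-Drho} give \eqref{eq-main2}.

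For (b), take $C\ge\sqrt{2C_0}$ and put $\eps':=\sqrt{2C_0\ln(L/\delta)/n}$ and $a:=\sqrt{d/(\eps n)}$. The hypothesis gives $a+\eps'/\eps\le1$, so
$$
d/n+\eps'=\eps(a^2+\eps'/\eps)\le\eps .
$$
In particular $\eps'<1/2$ and $n-d\ge n/2=C_0\ln(L/\delta)/\eps'^2$. Now apply \eqref{eq-main2} with $\eps'$ in place of $\eps$. The dimensions are preserved almost surely. \qed

\subsection{Proof of Theorem \ref{thm-jl}}

Fix a pair and use the notation of Lemma \ref{lem-exp}. By \eqref{eq-jl} and \eqref{eq-net},
\begin{equation}\label{eq-bad1}
\PP\big(\eta>\sqrt\eps/4\big)\le2\e^{5d-c_0\eps n/64}.
\end{equation}
If $\rho_\X=0$, nothing more is needed for this pair, so assume $\rho_\X>0$. For a unit vector $\m x$ let $Z(\m x):=\min\{|\m x^\T\m E\m x|,1/4\}$. Then $\PP(Z(\m x)>t)\le2\e^{-c_0t^2n}$ for every $t>0$, and so
$$
\E\,\e^{c_0nZ(\m x)^2/2}\le1+\int_1^\infty2s^{-2}\,{\rm d}s=3 .
$$
By Jensen's inequality the same bound holds for the convex combination
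$$
\bar Z:=\sum_k\frac{\sigma_k^2}{2\rho_\X}\big(Z(\m u_k)+Z(\m v_k)\big).
$$
Markov's inequality now gives
\begin{equation}\label{eq-bad2}
\PP(\bar Z>\eps/4)\le3\e^{-c_0\eps^2n/32}.
\end{equation}
Outside the events in \eqref{eq-bad1} and \eqref{eq-bad2} we have $\eta\le1/4$, so the truncations have no effect and $|\langle\m E,\m W\rangle|\le2\rho_\X\bar Z\le\eps\rho_\X/2$. Also $8\eta^2\le\eps/2$. Lemma \ref{lem-exp} shows that dimensions are preserved and that $|\rho_\Y-\rho_\X|\le\eps\rho_\X$. Under the assumed bound on $n$, the right sides of \eqref{eq-bad1} and \eqref{eq-bad2} are each at most $\delta/L^2$. A union bound over the pairs finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm-opt}}

{\bf Part (a).} Orthogonal projection onto $\X_1+\cdots+\X_L$ preserves all distances and needs at most $\min\{N,dL\}$ rows. It remains to reach dimension at most
$$
n:=\big\lceil K\big(d/\eps+\eps^{-2}\ln(1+\eps^2L)\big)\big\rceil,
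$$
where $K\ge\max\{200,r_0\}$ is a large universal constant. Put $\kappa:=\max\{0,2\ln(100L/n)\}$, so that $L^2\e^{-\kappa}\le\alpha n^2$. If $\eps^2L\le1$, then $n\ge KL\ln2\ge100L$ and $\kappa=0$. Otherwise $n\ge100/\eps^2$ and $\kappa\le2\ln(\eps^2L)$. In both cases
\begin{equation}\label{eq-kappa}
\kappa\le2\eps^2n/K,\qquad\kappa+5d\le7\eps n/K .
\end{equation}

Suppose the subspaces currently lie in $\R^r$ with $r>n$. Each pair contributes the following constraints to Lemma \ref{lem-color}:
\begin{itemize}
\item the matrix $\m W/(2\rho)$ from \eqref{eq-W}, with $\tau=2\sqrt\kappa$ (omitted if $\rho=0$);
\item the matrices $\m x\m x^\T$, with $\tau=2\sqrt{\kappa+5d}$, for $\m x$ in a $1/4$-net of at most $\e^{5d}$ points of the unit sphere of the sum of the pair.
\end{itemize}
Then $\sum_l\e^{-\tau_l^2/4}\le\binom L2\cdot2\e^{-\kappa}\le\alpha r^2$, so the lemma provides $\m H$. Write $\m I+\m H=\bm\Psi^\T\bm\Psi$, where $\bm\Psi$ has at most $(1-\alpha/2)r$ rows, and replace the subspaces by their images under $\bm\Psi$. For every pair, in the notation of Lemma \ref{lem-exp} with $\m E=\m H$,
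$$
|\langle\m H,\m W\rangle|\le16\rho\sqrt{\kappa/r},\qquad\eta\le16\sqrt{(\kappa+5d)/r}.
$$
By \eqref{eq-kappa}, $\eta\le1/2$ if $K$ is large. So dimensions are preserved, and each $\rho$ is multiplied by a factor in $[1-\gamma_r,1+\gamma_r]$, where
$$
\gamma_r:=16\sqrt{\frac\kappa r}+2048\,\frac{\kappa+5d}r\le\frac{C\eps}{\sqrt K}\sqrt{\frac nr}.
$$
Repeat this step until the ambient dimension is at most $n$. The values of $r$ at which it is applied exceed $n$, and each is at most $1-\alpha/2$ times the previous one. Hence $\sum_r\gamma_r\le C\eps/\sqrt K\le\eps/2$ for large $K$. The composed map multiplies each $\rho$ by a factor in $[1-\eps/2,\e^{\eps/2}]\subset[1-\eps,1+\eps]$, and so it has the $\eps$-RIP.

{\bf Part (c).} This is the simplex bound of Conway, Hardin, and Sloane \cite{CHS}. Let $\m P_1,\ldots,\m P_L$ project onto the embedded subspaces. By \eqref{eq-rho} and \eqref{eq-Drho}, $\tr(\m P_i\m P_j)\le\eps d$ for $i\ne j$. Since $\sum_i\m P_i$ has trace $Ld$, the Cauchy--Schwarz inequality gives
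$$
\frac{(Ld)^2}n\le\Big\|\sum_i\m P_i\Big\|_\F^2\le Ld+L^2\eps d .
$$
This proves the claim, and it is also valid for a single subspace.

{\bf Part (b).} We have $n_*\le n_1+n_2$, where
$$
n_1:=\min\{N,dL,d/\eps\},\qquad n_2:=\min\{N,\eps^{-2}\ln(1+\eps^2L)\}.
$$
It suffices to find one family that forces $n\ge cn_1$ and another that forces $n\ge cn_2$.

For the first, take $k=\min\{L,\lfloor N/d\rfloor\}$ mutually orthogonal $d$-dimensional subspaces, and complete the family arbitrarily. Part (c) gives $n\ge\frac12\min\{kd,d/\eps\}\ge n_1/4$.

For the second we may assume $N\ge3$, since $n\ge1$. We use the following theorem of Larsen and Nelson \cite{LN} and Alon and Klartag \cite{AK}, in the form recorded in \cite[Section 1]{Jain}. For $N',L\ge2$ and $0<\eps'<1/2$, there are $L$ distinct points $\m x_i\in\R^{N'}$ such that any points $\m y_i\in\R^n$ satisfying
\begin{equation}\label{eq-points}
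\lambda\|\m x_i-\m x_j\|\le\|\m y_i-\m y_j\|\le(1+\eps')\lambda\|\m x_i-\m x_j\|\quad\text{for all }i,j,
\end{equation}
with some $\lambda>0$, have $n\ge c\min\{N',L-1,\eps'^{-2}\ln(2+\eps'^2L)\}$.

Take $N'=N-1$ and $\eps'=2\eps$, and let $\X_i$ be the line spanned by $(1,t\m x_i)$. The distance between two lines is the sine of their angle, so $D(\X_i,\X_j)=(1+o(1))t\|\m x_i-\m x_j\|$ as $t\to0$. Given an $\eps$-embedding, choose unit vectors $\m y_i\in\Y_i$ with $\m y_i^\T\m y_1\ge0$. All angles between them are $O(t)$. Therefore $\|\m y_i-\m y_j\|=(1+o(1))D(\Y_i,\Y_j)$, uniformly over $n$ and over the embedding. Since $\sqrt{(1+\eps)/(1-\eps)}<1+2\eps$, a sufficiently small $t$ ensures \eqref{eq-points} for every $\eps$-embedding. Hence $n\ge cn_2$. \qed

\section{Concentration Inequalities for Gaussian Vectors}\label{sec-conc}

We first recall three classical estimates. See \cite{BLM} for (i) and (ii), and \cite{Sidak} for (iii).

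\begin{lem}\label{lem-classic}
Let $\m z$ be a standard Gaussian vector in $\R^k$.
\begin{enumerate}
\item[(i)] $\PP(\|\m z\|^2\le k/2)\le\e^{-k/16}$.
\item[(ii)] If $g$ is $1$-Lipschitz and $t\ge0$, each of the events $g(\m z)\ge\E g(\m z)+t$ and $g(\m z)\le\E g(\m z)-t$ has probability at most $\e^{-t^2/2}$.
\item[(iii)] For finitely many vectors $\m a_l$ of norm at most $1$ and numbers $\tau_l\ge0$,
$$
\PP\big(|\m a_l^\T\m z|\le\tau_l\text{ for all }l\big)\ge\prod_l\PP\big(|\m a_l^\T\m z|\le\tau_l\big)\ge\prod_l\big(1-\e^{-\tau_l^2/2}\big).
$$
\end{enumerate}
\end{lem}

The next lemma concerns ratios of quadratic forms. It does not require the numerator and the denominator to be independent.

\begin{lem}\label{lem-ratio}
Let $\m z$ be standard Gaussian in $\R^r$, let $\m B\in\R^{r\times r}$ satisfy $\|\m B\|_\F=1$, and let $\m Q,\m Q'$ be orthogonal projections of ranks $k,k'\ge m\ge16$. Put $T:=\|\m B\m z\|^2/\|\m Q\m z\|^2$. Then
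$$
\frac1k\le\E T\le\frac1{k-2},\qquad\E T^2\le\frac C{m^2},\qquad\PP(T>t)\le3\e^{-mt/16}\quad(0\le t\le1).
$$
If in addition $\tr\m B=0$, then
$$
\E\frac{(\m z^\T\m B\m z)^2}{\|\m Q\m z\|^2\|\m Q'\m z\|^2}\le\frac C{m^2}.
$$
\end{lem}
\begin{proof}
See Appendix \ref{app-ratio}.
\end{proof}

\section{Proof of Lemma \ref{lem-exp}}\label{sec-exp}

We derive an exact formula for $\rho_\Y$, and then separate its linear part.

{\bf Step 1)} Let $\m U_1=[\m u_1,\ldots,\m u_{d_1}]$ be the basis used in \eqref{eq-W}, and let $\m U_2$ be an orthonormal basis matrix of $\X_2$. Put
$$
\m R:=\m Q_2\m U_1,\qquad\m E_i:=\m U_i^\T\m E\m U_i,\qquad\m K_i:=(\m I+\m E_i)^{-1}.
$$
We have $\|\m E_i\|\le\eta\le1/2$. So $\bPhi$ is injective on $\X_i$, $\|\m K_i\|\le2$, and $\bPhi\m U_i\m K_i^{1/2}$ is an orthonormal basis matrix of $\Y_i$. The projection onto $\Y_2^\perp$ is $\tilde{\m Q}=\m I-\bPhi\m U_2\m K_2\m U_2^\T\bPhi^\T$. The columns of $\m U_1-\m R$ lie in $\X_2$, so $\tilde{\m Q}\bPhi\m U_1=\tilde{\m Q}\bPhi\m R$. Using also $\m U_2^\T\m R=\m 0$, we get
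\begin{equation}\label{eq-exact}
\rho_\Y=\|\tilde{\m Q}\bPhi\m R\m K_1^{1/2}\|_\F^2
=\tr\Big[\m K_1\big(\m R^\T\m R+\m R^\T\m E\m R-\m R^\T\m E\m U_2\m K_2\m U_2^\T\m E\m R\big)\Big].
\end{equation}

{\bf Step 2)} Since $\m R^\T\m R$ is diagonal with entries $\sigma_k^2$,
$$
\rho_\X=\|\m R\|_\F^2,\qquad\langle\m E,\m W\rangle=\tr(\m R^\T\m E\m R)-\tr(\m E_1\m R^\T\m R).
$$
Insert $\m K_1=\m I-\m E_1+\m K_1\m E_1^2$ in the first term of \eqref{eq-exact}, and $\m K_1=\m I-\m K_1\m E_1$ in the second. This yields
\begin{align*}
\rho_\Y-\rho_\X-\langle\m E,\m W\rangle={}&\tr(\m K_1\m E_1^2\m R^\T\m R)-\tr(\m K_1\m E_1\m R^\T\m E\m R)\\
&-\tr(\m K_1\m R^\T\m E\m U_2\m K_2\m U_2^\T\m E\m R).
\end{align*}
The columns of $\m U_1,\m U_2,\m R$ lie in $\X_1+\X_2$. We may therefore replace $\m E$ by its compression to this subspace, which has norm $\eta$. Since $|\tr(\m A\m R^\T\m B\m R)|\le\|\m A\|\|\m B\|\|\m R\|_\F^2$, the three terms are bounded in absolute value by $2\eta^2\rho_\X$, $2\eta^2\rho_\X$, and $4\eta^2\rho_\X$. \qed

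\section{Proof of Theorem \ref{thm-two}}\label{sec-two}

We reduce the theorem to a statement about the removal of one random direction, and prove that statement afterwards. For a pair in an ambient space of dimension $r$, Definition \ref{def-corr} and \eqref{eq-rho} give $\hat\rho=(r-d_1)\rho/\beta$.

\subsection{Main Body}

\begin{lem}\label{lem-step}
Let $\X_1,\X_2\subset\R^r$ have dimensions $d_1\le d_2$, with $m:=r-d_2\ge16$ and $0<\hat\rho<\infty$. Let $\m z$ be standard Gaussian in $\R^r$, and project both subspaces orthogonally onto $\m z^\perp$. Let $\hat\rho'$ be the corrected value of the projected pair, computed in the ambient space $\m z^\perp$. There is an event $\set G$ with $\PP(\set G)\ge1-C\e^{-cm}$ on which $0<\hat\rho'<\infty$, such that the variable $\xi$, equal to $\ln(\hat\rho'/\hat\rho)$ on $\set G$ and to $0$ elsewhere, satisfies
$$
\E\,\e^{\lambda\xi}\le\exp\Big(C_1\frac{|\lambda|+\lambda^2}{m^2}\Big)\qquad\text{for }|\lambda|\le c_1m .
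$$
Here $C_1,c_1>0$ are universal.
\end{lem}

If $\rho_\X=0$, then $\Y_1\subset\Y_2$ and \eqref{eq-two} holds almost surely. So let $\rho_\X>0$. Put $m_0:=n-d_2$. By enlarging $C$ in the theorem we may assume $m_0\ge16$.

{\bf Step 1)} We first treat a random orthogonal projection from a very large space. Take $M>\max\{N,n,d_1+d_2\}$ and regard $\X_1,\X_2$ as subspaces of $\R^M$. Choose
$$
\R^M=\set R_M\supset\set R_{M-1}\supset\cdots\supset\set R_n,
$$
where each space is a uniformly random hyperplane of the preceding one. Then $\set R_n$ is a uniformly random $n$-dimensional subspace. Let $\rho_r$ and $\hat\rho_r$ refer to the orthogonal projections of $\X_1,\X_2$ onto $\set R_r$, with $\set R_r$ as the ambient space. The initial value is finite and positive, and
\begin{equation}\label{eq-start}
\hat\rho_M=\frac{(M-d_1)\rho_\X}{M-d_2-\rho_\X}\longrightarrow\rho_\X\qquad(M\to\infty).
\end{equation}

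Projection onto $\set R_{r-1}$ factors through projection onto $\set R_r$. So we may apply Lemma \ref{lem-step}, conditionally on the past, for $r=M,\ldots,n+1$, and obtain variables $\xi_r$. If the event $\set G$ fails at some step, we set all later variables to zero. The probability of such a failure is at most $\sum_{m>m_0}C\e^{-cm}\le C\e^{-cm_0}$. If there is no failure, $\Xi:=\sum_r\xi_r$ equals $\ln(\hat\rho_n/\hat\rho_M)$.

Since $\sum_{m>m_0}m^{-2}\le1/m_0$, successive conditioning gives
$$
\E\,\e^{\lambda\Xi}\le\exp\big(C_1(|\lambda|+\lambda^2)/m_0\big)\qquad\text{for }|\lambda|\le c_1m_0 .
$$
Take $\lambda=\pm c_2\eps m_0$ with $c_2:=\min\{c_1,1/(8C_1)\}$. Markov's inequality yields
$$
\PP(|\Xi|>\eps/4)\le2\e^{1/8}\e^{-c_2\eps^2m_0/8}.
$$
Together with \eqref{eq-start}, this shows that for all large $M$ we have $|\hat\rho_n-\rho_\X|\le\eps\rho_\X$ with probability at least $1-C\e^{-c\eps^2m_0}$. With $f$ as in Corollary \ref{cor-two}, this means
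\begin{equation}\label{eq-interval}
\PP(\rho_n\in J)\ge1-C\e^{-c\eps^2m_0},\qquad J:=\big[f((1-\eps)\rho_\X),\,f((1+\eps)\rho_\X)\big].
\end{equation}

{\bf Step 2)} We now let $M\to\infty$. Append an infinite sequence of independent standard Gaussian columns to $\sqrt n\,\bPhi$, and let $\m G_M$ consist of the first $M$ columns. Its row space has the same law as $\set R_n$. The matrix $(\m G_M\m G_M^\T)^{-1/2}\m G_M$ is the orthogonal projection onto this row space, followed by an isometry onto $\R^n$. It maps $\X_i$ to
$$
(\m G_M\m G_M^\T/M)^{-1/2}\,\Y_i .
$$
Almost surely $\m G_M\m G_M^\T/M\to\m I$, so these subspaces converge to $\Y_i$. Hence $\rho_n$ converges in distribution to $\rho_\Y$ as $M\to\infty$. Since $J$ is closed, \eqref{eq-interval} and the portmanteau theorem give $\PP(\rho_\Y\in J)\ge1-C\e^{-c\eps^2m_0}$. The event $\rho_\Y\in J$ is the event \eqref{eq-two}. \qed

\subsection{Proof of Lemma \ref{lem-step}}

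Put $m_1:=r-d_1\ge m$. By assumption $\rho,\beta>0$, and by \eqref{eq-rho} $\rho+\beta=m$.

{\bf Step 1)} We compute the exact change of $\rho$ and $\beta$. Almost surely $\m Q_i\m z\ne\m 0$, so dimensions are preserved. Let $\m a_i:=\m Q_i\m z/\|\m Q_i\m z\|$. The orthogonal complement in $\m z^\perp$ of the $i$th projected subspace is $\X_i^\perp\cap\m z^\perp$, and the projection onto it is $\m Q_i':=\m Q_i-\m a_i\m a_i^\T$. With $w:=\|\m Q_2'\m a_1\|^2$ we obtain
\begin{align*}
\beta'&=\tr(\m Q_1'\m Q_2')=\beta-\m a_2^\T\m Q_1\m a_2-w,\\
\rho'&=m-1-\beta'=\rho-\m a_2^\T\m P_1\m a_2+w .
\end{align*}
Define the nonnegative variables
$$
p:=\frac{\m a_2^\T\m P_1\m a_2}\rho,\qquad q:=\frac{\m a_2^\T\m Q_1\m a_2}\beta,\qquad h:=\frac w\rho+\frac w\beta=\frac w\nu,\quad\text{where }\nu:=\frac{\rho\beta}m .
$$
Whenever $\beta'>0$,
\begin{equation}\label{eq-ratio}
\frac{\hat\rho'}{\hat\rho}=\Big(1-\frac1{m_1}\Big)\frac{1-p+w/\rho}{1-q-w/\beta}.
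\end{equation}
The linear part of the logarithm of \eqref{eq-ratio} is $\Lambda:=-1/m_1-p+q+h$.

{\bf Step 2)} We show that $|\E\Lambda|\le C/m^2$. This cancellation is the reason for the form of Definition \ref{def-corr}. Since $\E\,\m a_2\m a_2^\T=\m Q_2/m$, we have $\E p=\E q=1/m$. To handle $h$, put
$$
s:=\beta/m,\qquad\m B:=\nu^{-1/2}\m Q_2(\m Q_1-s\m I).
$$
Then $\tr\m B=\nu^{-1/2}(\beta-sm)=0$, and
$$
\|\m B\|_\F^2=\frac{(1-2s)\beta+s^2m}\nu=\frac{\beta-\beta^2/m}\nu=1 .
$$
From $\m Q_2'\m Q_2=\m Q_2'$ and $\m Q_2'\m z=\m 0$ we get $\m Q_2'\m Q_1\m z=\sqrt\nu\,\m Q_2'\m B\m z$. Since $\m Q_2\m B=\m B$, it follows that
\begin{equation}\label{eq-h}
h=\frac{\|\m Q_2'\m B\m z\|^2}{\|\m Q_1\m z\|^2}
=\frac{\|\m B\m z\|^2}{\|\m Q_1\m z\|^2}-\frac{(\m z^\T\m B\m z)^2}{\|\m Q_1\m z\|^2\|\m Q_2\m z\|^2}.
\end{equation}
The ranks of $\m Q_1,\m Q_2$ are $m_1,m$. Lemma \ref{lem-ratio} therefore gives $|\E h-1/m_1|\le C/m^2$, as required.

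{\bf Step 3)} We control the fluctuations. The variables $p$ and $q$ have the form of $T$ in Lemma \ref{lem-ratio}, with the projection $\m Q_2$ and the matrices $\m P_1\m Q_2/\sqrt\rho$ and $\m Q_1\m Q_2/\sqrt\beta$, respectively. By \eqref{eq-h}, $h$ is bounded above by a variable of this form. Hence $S:=p+q+h$ satisfies
\begin{equation}\label{eq-S}
\E S^2\le C/m^2,\qquad\PP(S>t)\le9\e^{-mt/48}\quad(0\le t\le1).
\end{equation}
Let $\set G:=\{S\le1/2\}$. This event has the required probability, and on it $\rho',\beta'>0$.

For $|x|\le1/2$ we have $|\ln(1+x)-x|\le x^2$ and $|\ln(1+x)|\le2|x|$. So on $\set G$, \eqref{eq-ratio} gives
$$
|\xi-\Lambda|\le S^2+m^{-2},\qquad|\xi|\le2S+2/m .
$$
Outside $\set G$ we have $|\xi-\Lambda|=|\Lambda|\le S+1/m\le4S^2$. Step 2 and \eqref{eq-S} now show that $|\E\xi|\le C/m^2$.

Since $S\m 1_{\set G}\le1/2$, the tail bound in \eqref{eq-S} holds for $S\m 1_{\set G}$ and every $t\ge0$. Thus $\PP(m|\xi|>t)\le C\e^{-ct}$ for all $t\ge0$. For a small universal $c_1$, this implies $\E[\xi^2\e^{|\lambda\xi|}]\le C/m^2$ whenever $|\lambda|\le c_1m$. Finally, $\e^x\le1+x+x^2\e^{|x|}$ gives
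$$
\E\,\e^{\lambda\xi}\le1+C(|\lambda|+\lambda^2)/m^2,
$$
which proves the lemma. \qed

\section{Related Works}\label{sec-rel}

The closest earlier results are those of \cite{XLG,JLG}. In the notation of Lemma \ref{lem-exp}, the main theorem of \cite{XLG} says that $|\rho_\Y-\rho_\X|\le C\eta\rho_\X$ for $\eta<1/4$. Lemma \ref{lem-exp} refines it by identifying the linear term, so that $\eta$ only needs to be of order $\sqrt\eps$. A similar saving, from $d/\eps^2$ to about $d/\eps$, is familiar in sketched least squares since the work of Sarl\'os \cite{Sarlos}. The theorem of \cite{JLG} controls each principal angle separately, and we make no such claim in the smaller dimension.

The papers \cite{LG,LLG} estimate $\rho_\Y$ by $(1-d_2/n)\rho_\X$. Corollary \ref{cor-two} shows that $\rho_\Y$ concentrates around
$$
\frac{n-d_2}{n-d_1+\rho_\X}\,\rho_\X .
$$
The two agree for orthogonal subspaces. For nearby subspaces of equal dimension, however, there is almost no shrinkage. This does not contradict \cite{LLG}, where $n/d_2$ is so large that the difference is absorbed by the tolerance.

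In statistical language, $d_1-\rho_\Y$ is Pillai's trace for $n$ Gaussian samples, and for $d_1=1$ our correction is essentially the classical adjusted $R^2$. The inflation of sample canonical correlations in high dimensions is described asymptotically in \cite{BHPZ,BG}, for a bounded number of nonzero population correlations. Theorem \ref{thm-two} concerns only the trace, but it is nonasymptotic and allows arbitrary principal angles.

The iteration in Theorem \ref{thm-opt}(a), in which $\m I+\m H$ loses a fixed fraction of its rank at each step, is due to Jain \cite{Jain}, who constructs $\m H$ by a matrix random walk. The hypothesis of Lemma \ref{lem-color} is modeled on that of Lovett and Meka \cite{LM}. Our proof adapts the nearest point argument of Rothvoss \cite{Roth}. The acknowledgments of \cite{Jain} report that a proof for points in Rothvoss's framework was also communicated by Zamir. What we add for subspaces is the combination, through Lemma \ref{lem-exp}, of one tight constraint and exponentially many loose constraints for each pair.

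\section{Conclusion}\label{sec-end}

The dimension $d$ contributes $d/\eps$ to the number of rows needed for the RIP of subspaces. Every matrix with the JL property attains this order, and Gaussian matrices attain the optimal leading constant. With the corrected distance, the contribution drops to $d$ for Gaussian matrices. For embeddings adapted to the data, the optimal order is $n_*$. We have not determined whether the same correction works for all subgaussian matrices when $n$ is close to $d$.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-ratio}}\label{app-ratio}

The vectors $\m Q\m z$ and $(\m I-\m Q)\m z$ are independent and centered, and $\E\|\m Q\m z\|^{-2}=1/(k-2)$. Therefore
$$
\E\frac{\m z\m z^\T}{\|\m Q\m z\|^2}=\frac{\m Q}k+\frac{\m I-\m Q}{k-2}.
$$
Taking the inner product with $\m B^\T\m B$, which is positive semidefinite with trace $1$, gives the bounds on $\E T$.

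The variable $\|\m B\m z\|^2$ is a convex combination of squares of standard Gaussian variables. By Jensen's inequality, $\E\,\e^{\|\m B\m z\|^2/4}\le\sqrt2$. With Lemma \ref{lem-classic}(i), for $0\le t\le1$,
$$
\PP(T>t)\le\PP(\|\m B\m z\|^2>mt/2)+\PP(\|\m Q\m z\|^2\le k/2)\le\sqrt2\,\e^{-mt/8}+\e^{-m/16}\le3\e^{-mt/16}.
$$
Next, $\E\|\m B\m z\|^8\le C$, and
$$
\E\|\m Q\m z\|^{-8}=\frac1{(k-2)(k-4)(k-6)(k-8)}\le(2/m)^4 .
$$
The Cauchy--Schwarz inequality gives $\E T^2\le C/m^2$.

Finally, let $\tr\m B=0$. Diagonalizing the symmetric part of $\m B$ gives $\m z^\T\m B\m z=\sum_j\mu_j(g_j^2-1)$, with independent standard Gaussian $g_j$ and $\sum_j\mu_j^2\le1$. Hence $\E(\m z^\T\m B\m z)^4\le C$. H\"older's inequality with exponents $2,4,4$ proves the last claim. \qed

\subsection{Proof of Lemma \ref{lem-color}}\label{app-color}

We work in the space of symmetric $r\times r$ matrices with the Frobenius inner product and distance. Let $\m G$ be a standard Gaussian element of this space. Put $b:=\sqrt r/4$, $k:=\lfloor\alpha r\rfloor$, and
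$$
\set K:=\{\m X:|\langle\m X,\m A_l\rangle|\le\tau_l\text{ for all }l\},\qquad\set B:=\{\m X:\|\m X\|\le b\}.
$$
We find $\m X\in\set K\cap\set B$ with more than $k$ eigenvalues of modulus $b$. This is enough. After a change of sign, at least $\alpha r/2$ of them equal $-b$, and $\m H=\m X/b$ has the required properties.

{\bf Step 1)} Let $\set V$ be a $1/100$-net, in operator norm, of the $r\times k$ matrices with orthonormal columns, with $|\set V|\le201^{rk}\le\e^{6\alpha r^2}$. Let $\set M$ be a $1/4$-net of the unit sphere of $\R^r$, with $|\set M|\le9^r$. For $\m V\in\set V$ define
\begin{align*}
\set F_{\m V}&:=\{\m X:\m X\m V=\m 0,\ \langle\m X,\m A_l\rangle=0\text{ whenever }\tau_l<2\},\\
\set K_{\m V}&:=\{\m X\in\set F_{\m V}\cap\set K:|\m x^\T\m X\m x|\le3\sqrt r\text{ for all }\m x\in\set M\}.
\end{align*}
By \eqref{eq-net}, every element of $\set K_{\m V}$ has operator norm at most $6\sqrt r$. At most $\e\alpha r^2$ indices have $\tau_l<2$, so $\set F_{\m V}$ has codimension at most $rk+\e\alpha r^2\le4\alpha r^2$.

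Let $\m G_{\m V}$ be the orthogonal projection of $\m G$ onto $\set F_{\m V}$. The constraints with $\tau_l<2$ hold automatically on $\set F_{\m V}$. Apply Lemma \ref{lem-classic}(iii) to the others, and use $1-x\ge\e^{-2x}$ for $0\le x\le1/2$. For large $r$ this gives
$$
\PP(\m G_{\m V}\in\set K_{\m V})\ge\exp\Big(-2\sum_l\e^{-\tau_l^2/2}-2\cdot9^r\e^{-9r/2}\Big)\ge\e^{-3\alpha r^2}.
$$
The lower tail in Lemma \ref{lem-classic}(ii) then forces $\E\dist(\m G_{\m V},\set K_{\m V})\le\sqrt{6\alpha}\,r$. Also $\E\|\m G-\m G_{\m V}\|_\F\le2\sqrt\alpha\,r$. Hence $\E\dist(\m G,\set K_{\m V})\le r/10$, and the upper tail gives
$$
\PP\big(\dist(\m G,\set K_{\m V})>r/5\big)\le\e^{-r^2/200}.
$$
Moreover, $\PP(\|\m G\|_\F<r/2)\le\e^{-r^2/32}$ by Lemma \ref{lem-classic}(i). Since $6\alpha<1/200$, for $r\ge r_0$ a union bound allows us to fix $\m G$ with
\begin{equation}\label{eq-goodG}
\|\m G\|_\F\ge r/2,\qquad\dist(\m G,\set K_{\m V})\le r/5\quad\text{for all }\m V\in\set V .
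\end{equation}

{\bf Step 2)} Let $\m X$ be the point of $\set K\cap\set B$ nearest to $\m G$. Since $\|\m X\|_\F\le b\sqrt r=r/4$, we have $\|\m G-\m X\|_\F\ge r/4$. Let $\set Z$ be the sum of the eigenspaces of $\m X$ for $\pm b$, and suppose that $\dim\set Z\le k$.

Choose an $r\times k$ matrix $\m V_0$ with orthonormal columns whose range contains $\set Z$, and choose $\m V\in\set V$ with $\|\m V-\m V_0\|\le1/100$. By \eqref{eq-goodG} there is $\m X'\in\set K_{\m V}$ with $\|\m G-\m X'\|_\F\le r/5$. It satisfies
$$
\|\m X'\m V_0\|=\|\m X'(\m V_0-\m V)\|\le6\sqrt r/100<b .
$$
So the compact set $\set T$ of unit vectors $\m x$ with $|\m x^\T\m X'\m x|\ge b$ is disjoint from $\set Z$. A unit vector with $|\m x^\T\m X\m x|=b$ must lie in $\set Z$. Hence $|\m x^\T\m X\m x|$ is bounded on $\set T$ by a number smaller than $b$.

Let $\m X_t:=(1-t)\m X+t\m X'$ with $t>0$ small. Then $|\m x^\T\m X_t\m x|\le b$ for $\m x\in\set T$, and the same holds by convexity for all other unit vectors. Thus $\m X_t\in\set K\cap\set B$. But $\m X'$ is strictly closer to $\m G$ than $\m X$ is, and therefore so is $\m X_t$. This contradicts the choice of $\m X$. Hence $\dim\set Z>k$. \qed

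\end{document}
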